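\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bk}{\boldsymbol{\hat{k}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\pf}{\par\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
\textbf{\large Global regularity and bounds for balanced solutions of the rotating, stratified, three-dimensional Boussinesq equations at high Reynolds number}
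\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the non-hydrostatic Boussinesq equations on a periodic cube, and the sums $\Omega_m(t)$ of the $L^{2m}$-norms of the absolute vorticity and the density gradient. Gibbon and Holm gave a bound on $\Omega_1$ that grows with the Reynolds number faster than $Re^{3/4}$. They assumed that the solution is smooth and stays in one sector of a phase plane. For flows that start in high-order balance we remove both assumptions, and also the growth with $Re$. Let the Prandtl number be one, let the Rossby number $Ro$ be small and comparable to the Froude number, and let $Re\le Ro^{-K}$, where the fixed exponent $K$ is arbitrarily large. Then the solution is smooth and balanced for all time, and $Ro^{-1}\le\Omega_m(t)\le Ro^{-1}+cm$, with $c$ independent of $t$, $Re$ and $Ro$. The initial potential vorticity may be large and may vary on every scale down to $Re^{-1/2}$. The proof uses a wave action that does not grow at any order in $Ro$. An exact solution shows that the initial imbalance must be small like a power of $Re^{-1}$ for such a bound to hold.
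\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Background}

Rapid rotation and strong stratification are among the few mechanisms known to keep large three-dimensional viscous flows smooth. Both act in the oceans and the atmosphere, where the Rossby and Froude numbers $Ro$ and $Fr$ are small. The Reynolds number $Re$, however, is far larger than their inverses. The representative values in \cite{GH} are $Re=10^9$ with $Ro^{-1}=Fr^{-1}=10$ for the atmosphere and $10^2$ for the ocean. An asymptotic theory that respects this ordering must let $Re$ grow like a high power of $Ro^{-1}$.

The rigorous theory on periodic domains works in the opposite ordering. Averaging over the fast waves \cite{EM,BMN} leads to limit equations, from which Babin, Mahalov and Nicolaenko \cite{BMN} deduced global regularity, for given data and viscosity, once the stratification is strong enough. For pure rotation on the cube, Kishimoto and Yoneda \cite{KY} obtained bounds polynomial in $Re$ at rotation rates exponential in a power of $Re$. Cheng and Sakellaris \cite{CS} proved global existence for a near-resonant truncation of the Boussinesq equations.

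For data close to geostrophic balance there are results on bounded time intervals \cite{BB,Ift}, and global results at fixed viscosity \cite{Ch97,Cha}. Temam and Wirosoetisno \cite{TW} showed that solutions of the hydrostatic equations, again at fixed viscosity, come exponentially close to a slow manifold. On the whole space the viscosity may vanish like a small power of $Ro$ \cite{CN}, because the waves escape to infinity. In a periodic box they cannot escape.

Gibbon and Holm \cite{GH} addressed the range $Re\gg Ro^{-1}$ directly, at the price of two assumptions on the unknown solution. Here we replace those assumptions by a condition on the initial data. We know of no earlier global regularity theorem for large, fully three-dimensional periodic Boussinesq flows in which $Re$ may be an arbitrary power of $Ro^{-1}$. The results are collected in \S\ref{summary}, which can be read independently of the proofs.

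\subsection{The Boussinesq equations and their balanced states}\label{eqs}

On the periodic unit cube the dimensionless equations for the velocity $\bu=(u_1,u_2,u_3)$ and the density fluctuation $\rho$ are
\begin{equation}\label{bous}
\begin{aligned}
(\partial_t+\bu\cdot\nabla)\bu+Ro^{-1}\bk\times\bu+Fr^{-1}\rho\,\bk+\nabla p&=Re^{-1}\Delta\bu,\qquad \mathrm{div}\,\bu=0,\\
(\partial_t+\bu\cdot\nabla)\rho-Fr^{-1}u_3&=(Pr\,Re)^{-1}\Delta\rho .
\end{aligned}
\end{equation}
All initial data are real, smooth, solenoidal and of zero mean. With $\bom=\mathrm{curl}\,\bu$ and $1\le m\le\infty$, put
\begin{equation}
\Omega_m=\|\bom+Ro^{-1}\bk\|_{L^{2m}}+\|\nabla\rho\|_{L^{2m}} .
\end{equation}
Because $\bom$ has zero mean, $Ro^{-1}\le\Omega_1\le\Omega_m$. Gibbon and Holm define variables $D_m$ and exponents $\lambda_m(t)$ by
\begin{equation}\label{Dm}
D_m=Re^{\alpha_m-1/2}\Omega_m^{\alpha_m}=C_mD_1^{A_{m,\lambda_m}},\quad
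\alpha_m=\frac{2m}{4m-3},\quad A_{m,\lambda}=\frac{(m-1)\lambda+1}{4m-3},
\end{equation}
where the $C_m$ are sufficiently large constants. They assume that the solution is smooth, and that it stays in ``sector 1'', given by $1\le\lambda_m\le1+\tilde\delta_m$ for a certain $\tilde\delta_m\in(0,1)$. They then give an absorbing ball for $\Omega_1$ whose radius has the leading term
\begin{equation}\label{GHrad}
c\,Re^{\frac{3(1+\tilde\delta_m)}{4(1-\tilde\delta_m)}}E_{0,Pr}^{\frac1{1-\tilde\delta_m}},\qquad
E_{0,Pr}=\max\{1,Pr\}\,\|(\bu,\rho)(0)\|_{L^2}^2 .
\end{equation}

Except in Proposition \ref{cond} we take $Pr=1$. We write
\[
\e=Ro,\qquad \nu=h^2=Re^{-1},\qquad N=Ro/Fr,\qquad \ell=\ln\e^{-1},\qquad U=(\bu,\rho).
\]
For four-component fields we set $\partial_4=0$, and $\PP$ is the orthogonal projection onto solenoidal fields. With $JU=(-u_2,u_1,N\rho,-Nu_3)$ and $L=\PP J\PP$, equations \eqref{bous} become
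\begin{equation}\label{X}
\partial_tU=X(U):=-\e^{-1}LU-\PP(U\cdot\nabla U)+\nu\Delta U .
\end{equation}
The linear potential vorticity $q$, and the geostrophic field $Sq$ that carries it, are
\begin{equation}
q=\cQ U:=N\omega_3-\partial_3\rho,\qquad Sq=(-N\partial_2,\,N\partial_1,\,0,\,-\partial_3)\Delta_N^{-1}q,
\end{equation}
where $\Delta_N=N^2(\partial_1^2+\partial_2^2)+\partial_3^2$. One checks that $\cQ Sq=q$, $\cQ\PP=\cQ$, $\cQ L=0$ and $LS=0$. The solenoidal fields of zero mean with $\cQ U=0$ are the inertia--gravity waves. They are orthogonal to the geostrophic fields, and on them $L^2=-\Delta_N\Delta^{-1}$, which is the usual dispersion relation. Thus $L^{-1}=-\Delta\Delta_N^{-1}L$ on the waves.

Higher-order balance is defined by the classical slaving expansion \cite{BT,WBSV}, with the viscous terms retained. Let $dV[\sigma]$ denote the derivative of a function $V(q)$ in the direction $\sigma$. Starting from $U^{(0)}=Sq$, define
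\begin{equation}\label{rec}
\begin{aligned}
Y^{(k)}&=\nu\Delta U^{(k)}-\sum_{i+j=k}\PP\big(U^{(i)}\cdot\nabla U^{(j)}\big),&\qquad F^{(k)}&=\cQ Y^{(k)},\\
U^{(k+1)}&=L^{-1}\Big(Y^{(k)}-\sum_{i+j=k}dU^{(j)}[F^{(i)}]\Big),&\cB_n(q)&=\sum_{k=0}^n\e^kU^{(k)}(q).
\end{aligned}
\end{equation}
Lemma \ref{slow} shows that this is well defined and that $\cQ\cB_n(q)=q$. Derivatives will be measured in units of the diffusive length $h$:
\begin{equation}
|f|_k=\max_{|\alpha|\le k}\|(h\partial)^\alpha f\|_{L^\infty},\qquad
\|f\|_k=\|(1-h^2\Delta)^{k/2}f\|_{L^2},\qquad \|f\|=\|f\|_{L^2}.
\end{equation}

\subsection{Summary of results}\label{summary}

\subsubsection{Bounds on the $\Omega_m$}

\begin{theorem}\label{main}
Fix an integer $K\ge1$ and numbers $M_0,M_1,\ldots\ge1$, and put $n=6K$. There is an $\e_0>0$ with the following property. Suppose that
\begin{equation}\label{range}
Pr=1,\qquad Ro\le\e_0,\qquad K^{-1}\le Ro/Fr\le K,\qquad 1\le Re\le Ro^{-K},
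\end{equation}
and that the initial data $U_0$ and $q_0=\cQ U_0$ satisfy
\begin{equation}\label{data}
|q_0|_k\le M_k,\qquad \|U_0-\cB_n(q_0)\|_k\le M_k\,Ro\,Re^{-9/4}\qquad(k\ge0).
\end{equation}
Then \eqref{bous} has a unique smooth solution for all $t\ge0$. For all such $t$ and all $1\le m<\infty$,
\begin{equation}\label{Ombd}
Ro^{-1}\le\Omega_m(t)\le Ro^{-1}+c\,mM_0,\qquad \Omega_\infty(t)\le Ro^{-1}+c\,M_0\ln Ro^{-1},
\end{equation}
where $c$ depends only on $K$. Moreover, for every $\eta>0$,
\begin{equation}\label{Wq}
\|U(t)-\cB_n(q(t))\|\le c_\eta Ro^{1-\eta}Re^{-9/4},\qquad
\|q(t)\|_{L^\infty}\le\|q_0\|_{L^\infty}+c_\eta Ro^{1-\eta},
\end{equation}
where $c_\eta$ depends only on $\eta$, $K$ and the $M_k$.
\end{theorem}

\begin{enumerate}
\item The data need be neither small nor nearly two-dimensional. One may take for $q_0$ any bounded function of zero mean, mollified on the scale $Re^{-1/2}$, and set $U_0=\cB_n(q_0)$. Patches, fronts and filaments of potential vorticity are all allowed.

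\item The term \eqref{GHrad} is replaced by a constant, for every finite $m$ and at every time. When $Re=Ro^{-K}$ the bound reads $\Omega_m\le Re^{1/K}+cmM_0$, and it matches the lower bound up to that constant. In particular the rate of energy dissipation is $O(Re^{-1})$ for all time.

\item The transition from sector 1 to the sector above it, which is the obstacle to a regularity proof in \cite{GH}, never happens for these flows. Indeed, for small $Ro$, \eqref{Ombd} gives
\[
D_m/D_1^{A_{m,1}}=Re^{(\alpha_m-2)/4}(\Omega_m/\Omega_1)^{\alpha_m}\le2 ,
\]
so that $\lambda_m(t)\le1$ for every $m>1$ as soon as $C_m\ge2$.

\item The atmospheric values in \cite{GH} have $Pr=1$, $Ro=Fr$ and $Re=Ro^{-9}$, so their scaling is the case $K=9$. We have not computed $\e_0$, and make no claim about the value $Ro=0.1$ itself. The restriction $Pr=1$ is used in the proof. Without it the diffusion of potential vorticity is non-local even at leading order.
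\end{enumerate}

The factor $Re^{-9/4}$ in \eqref{data} cannot simply be dropped.

\begin{proposition}\label{nec}
Let $Pr=1$, $a>0$ and $U_0=(\sin2\pi x_2,\,0,\,a\cos2\pi x_1,\,a\sin2\pi x_1)$. Then $\|U_0-\cB_n(q_0)\|_k\le c_ka$ for all $n$, $k$ and $Re\ge1$. For all $Ro$ and $Fr$, and all sufficiently large $Re$,
\[
\sup_{t\ge0}\Omega_1(t)\ge Ro^{-1}+c\,a\,Re^{1/3},
\]
where $c>0$ is an absolute constant.
\end{proposition}

Thus Theorem \ref{main} is false if $9/4$ is replaced by any exponent below $1/3$, and no fixed order of balance serves for all $K$. We do not know the best exponent.

For arbitrary data and parameters we have only a conditional statement, which widens sector 1 to $\lambda_m\le2$. It adapts the Navier--Stokes argument of \cite{GD}.

\begin{proposition}\label{cond}
Let $Re$, $Ro$, $Fr$ and $Pr$ be any positive numbers, and let $2\le m<\infty$ and $1\le\lambda\le2$. If $D_m\le C_mD_1^{A_{m,\lambda}}$ for as long as a solution is smooth, then it is smooth for all time. If $\lambda<2$ then\footnote{At $\lambda=1+\tilde\delta_m$ the power of $Re$ here exceeds that in \eqref{GHrad}. In the proof of Lemma 5 of the arXiv version of \cite{GH} (the lemma for sector 1), the prefactors $Re^{3/2}$ of the stretching term and $Re^{1/2}$ of the dissipation are dropped. Restoring them gives the power stated here.}
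\[
\sup_{t\ge0}\Omega_1(t)\le2\max\Big\{\Omega_1(0),\ \big(c\,Re^{1+3\lambda/4}E_{0,Pr}\big)^{1/(2-\lambda)}\Big\},\qquad c=c(m,C_m).
\]
\end{proposition}

\subsubsection{Dynamics near the balanced states}

Three difficulties arise when $Re$ is a high power of $Ro^{-1}$.

First, structures of size $Re^{-1/2}$ are swept past a fixed point much faster than the waves oscillate, so there is no Eulerian separation of time scales. Material derivatives, however, remain of moderate size at every order. This is the idea behind Chemin's theorem on the smoothness of particle paths \cite{Ch92}. We use it to show that \eqref{rec} loses no power of $Re$.

Second, the waves must be controlled for a time of order $Re$, so even a growth rate $Ro^{K-1}$ would be too large. The appropriate quantity is the wave action \cite{BG,AM}. We construct it to all orders from the symplectic form on isovortical perturbations \cite{MW} and a superadiabatic projection of the kind used by Nenciu \cite{Nen}. The main new point is that its viscous production has a sign at every order, although the background flow is rough.

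Third, viscosity destroys the maximum principle for Ertel's potential vorticity. We recover it approximately by means of an exponential weight and a commutator estimate of DiPerna--Lions type \cite{DL}.

\section{Technical properties of the balanced states}\label{tech}

The lemmas of this section are proved in the appendices. Constants are uniform over the range \eqref{range}, with $\e_0\le e^{-1}$, and repeated spatial or component indices are summed. The variable $q$ and all directions $\sigma$ are real smooth functions of zero mean.

\subsection{Material derivatives}

Let $R$ stand for any of the operators $\partial_i\partial_j\Delta^{-1}$ and $\partial_i\partial_j\Delta_N^{-1}$, taken to vanish on constants. They obey the logarithmic inequality (see Appendix \ref{appC})
\begin{equation}\label{log}
|Rf|_0\le c\,(\ell\,|f|_0+\e\,|f|_1).
\end{equation}
Let $\cF$ be the set of functions $a(q)$ built from $1$ and $q$ by finitely many linear combinations, products, and applications of $R$ and $h\partial_j$. The coefficients may be polynomials in $N$, but may not depend on $\e$ or $h$. By \eqref{log} and the Leibniz rule, for each $a\in\cF$ and each $k$ there is an integer $C$ with
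\begin{equation}\label{Fbd}
|a(q)|_k\le C(\ell+|q|_C)^C .
\end{equation}
A real solenoidal field $V(q)$ of zero mean is called \emph{admissible} if the entries of $\nabla V$ lie in $\cF$. By Poincar\'e's inequality $V$ also obeys \eqref{Fbd}.

A linear operator $\cT(q)$, polynomial in $q$ of degree independent of the parameters, is called \emph{tame} if there is an integer $d$ such that, for each $k\in\mathbb Z$ and some $C=C(k)$,
\begin{equation}\label{tame}
\|\cT(q)\xi\|_k\le C(\ell+|q|_C)^C\,\|\xi\|_{k+d}.
\end{equation}
Examples are $h\partial_j$, bounded Fourier multipliers, and multiplication by elements of $\cF$. Sums, products and $L^2$-adjoints of tame operators are tame.

The derivatives $da[\sigma]$, $dV[\sigma]$ and $d\cT[\sigma]$ obey \eqref{Fbd} or \eqref{tame} with an extra factor $|\sigma|_C$. This follows from Markov's inequality for polynomials, applied along the segment $q+s\sigma/|\sigma|_C$, $|s|\le1$.

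Given an admissible $V$ and a real $\phi\in\cF$ of zero mean, define the \emph{material derivative} of a function, or of an operator, by
\begin{equation}\label{matd}
\sD a=da[\phi-V\cdot\nabla q]+V\cdot\nabla a,\qquad
\sD\cT=d\cT[\phi-V\cdot\nabla q]+[V\cdot\nabla,\cT].
\end{equation}
Each of the two terms can be of size $h^{-1}$, but the large parts cancel.

\begin{lemma}\label{mat}
Every material derivative maps $\cF$ into itself. It also preserves the algebra of operators generated by constant matrices, $R$, $h\partial_j$ and multiplication by elements of $\cF$.
\end{lemma}

\begin{lemma}\label{slow}
The recursion \eqref{rec} is well defined. Each $U^{(k)}$ is admissible and vanishes at $q=0$, and $F^{(k)}+U^{(k)}\cdot\nabla q\in\cF$. The formal power series $\cB=\sum\e^kU^{(k)}$ and $F=\sum\e^kF^{(k)}$ satisfy
\begin{equation}\label{inv}
\cQ\cB=q,\qquad F=\cQ X(\cB),\qquad d\cB[F]=X(\cB).
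\end{equation}
\end{lemma}

Identities between formal series are meant coefficient by coefficient, at fixed $h$ and $N$. No convergence is asserted or needed.

\subsection{The wave action}

The operator $H=iL$ is a self-adjoint Fourier multiplier on complex fields. Its spectrum lies in $\{0\}\cup[K^{-1},K]\cup[-K,-K^{-1}]$. Let $\Pi$ be the spectral projection onto the positive part. Let $A=dX(\cB)$ be the linearization of \eqref{X} about $\cB$. It acts on solenoidal fields, constants included, and is extended by zero on gradients.

\begin{lemma}\label{action}
There are formal power series $\cE=\cE^*$ and $\cR$ in $\e$, with tame coefficients and with $\cE^{(0)}=H^{-1}\Pi$, such that
\begin{align}
d\cE[F]+A^*\cE+\cE A&=-2\,\cR^*\cR,\label{lyap}\\
\cE\,d\cB[\sigma]&=0\qquad\text{for every }\sigma.\label{tang}
\end{align}
\end{lemma}

By \eqref{lyap}, the action $\langle\cE W,W\rangle$ of a linear perturbation $W$ formally does not increase. By \eqref{tang}, it ignores perturbations along the balanced states, which may well grow exponentially.

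\subsection{A weighted gradient inequality}

We write $x\preceq y$ if for every $\eta>0$ there is a constant $c_\eta$, independent of $\e$, $h$ and $N$, with $x\le c_\eta\e^{-\eta}y$. For example $\ell\preceq1$.

\begin{lemma}\label{weight}
Suppose that $|q|_k\preceq1$ for every $k$. Then for each $a\in\cF$, uniformly over smooth real functions $g$,
\begin{equation}
\|g\nabla a\|\preceq\|g\nabla q\|+\|\nabla g\|+\|g\| .
\end{equation}
\end{lemma}

\section{Proof of the main results}

Put
\begin{equation}
W=U-\cB_n(q),\qquad \delta_0=\e\,\nu^{9/4},\qquad \delta=\e^{3/4}\nu^{9/4},\qquad t_1=\ell^2/\nu .
\end{equation}
The field $W$ is real and solenoidal, has zero mean, and satisfies $\cQ W=0$. The choice $n=6K$ ensures that $\e^n\le\delta^2$. We shall often use the Sobolev inequality
\begin{equation}\label{sob}
|f|_k\le c_kh^{-3/2}\|f\|_{k+2}.
\end{equation}

Since $L$ is skew-adjoint and commutes with derivatives, the usual energy method \cite[Ch.~3]{MB} gives a unique smooth solution, which continues as long as $\|\nabla U\|_{L^\infty}$ stays bounded. From \eqref{data}, \eqref{log}, \eqref{Fbd} and \eqref{sob} we have, for small $\e$,
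\begin{equation}\label{init}
\|\nabla U_0\|_{L^\infty}\le cM_0\ell,\qquad \|\nabla U_0\|_k\preceq1,\qquad \|W(0)\|_k\le M_k\delta_0 .
\end{equation}
Hence, for small $\e$, the inequalities
\begin{equation}\label{boot}
\|\nabla U(t)\|_{L^\infty}\le\ell^2,\qquad \|W(t)\|\le\delta
\end{equation}
hold strictly at $t=0$. In Lemmas \ref{high}--\ref{pv} we assume them on an interval $[0,t_*]$. Constants may depend on $K$, on the $M_k$ and on the order of the norm, but not on $t$ or $t_*$. In \S\ref{close} we improve \eqref{boot}, and so remove the assumption.

\subsection{Estimates for higher derivatives}

\begin{lemma}\label{high}
For every $k$ and all $t\in[0,t_*]$,
\begin{equation}\label{highbd}
|\nabla U|_k+|q|_k\preceq1,\qquad \|W\|_k\preceq\delta,\qquad |W|_k\preceq h^{-3/2}\delta .
\end{equation}
If also $t\ge t_1$, then $|q|_0+\|W\|\le c_j\e^j$ for every $j$.
\end{lemma}
\pf Let $y_k=h^{k-1}\|\nabla^kU\|$, so that $y_1\le\ell^2$. The standard commutator estimate for $U\cdot\nabla$, and H\"older's inequality in Fourier space, give for $k\ge2$
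\[
\frac{d}{dt}y_k^2+2y_{k+1}^2\le c_k\|\nabla U\|_{L^\infty}y_k^2\le c_k\ell^2y_k^2,\qquad y_k\le y_1^{1/k}y_{k+1}^{1-1/k}.
\]
Thus $y_k$ decreases whenever it exceeds $c_k'\ell^{k+1}$. With \eqref{init} this gives $\|\nabla U\|_k\preceq1$ for all $k$. By the Landau--Kolmogorov inequality and \eqref{sob}, for $j>k$,
\[
|\nabla U|_k\le c_j|\nabla U|_0^{1-k/j}|\nabla U|_j^{k/j}\preceq h^{-3k/(2j)} .
\]
Because $h\ge\e^{K/2}$ and $j$ is arbitrary, $|\nabla U|_k\preceq1$, and so $|q|_k\preceq1$.

Now \eqref{Fbd} gives $\|W\|_j\preceq1$, whence $\|W\|_k\le\|W\|^{1-k/j}\|W\|_j^{k/j}\preceq\delta^{1-k/j}$. Since $\delta\ge\e^{3K}$ and $j$ is arbitrary, $\|W\|_k\preceq\delta$. The last bound in \eqref{highbd} follows from \eqref{sob}.

For $t\ge t_1$ the energy identity gives $\|U\|\le e^{-\ell^2}\|U_0\|$, which is smaller than every power of $\e$. By interpolation and \eqref{sob}, so is each $|q|_k$. The same then holds for $\cB_n(q)=\int_0^1d\cB_n(sq)[q]\,ds$, and therefore for $W$. \epf

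\subsection{Proof of the bound on the waves}

\begin{lemma}\label{waves}
On $[0,t_*]$ we have $\|W\|\preceq\delta_0$.
\end{lemma}
\pf By Lemma \ref{high} we may suppose that $t\le t_1$. Let $\cE_n$ and $\cR_n$ be the series of Lemma \ref{action} truncated after $\e^n$. Put $F_n=\cQ X(\cB_n)$ and $A_n=dX(\cB_n)$, and define the remainders
\begin{align*}
r_1&=X(\cB_n)-d\cB_n[F_n],\\
r_2&=d\cE_n[F_n]+A_n^*\cE_n+\cE_nA_n+2\cR_n^*\cR_n,\\
r_3[\sigma]&=\cE_n\,d\cB_n[\sigma].
\end{align*}
Each is a finite sum of powers of $\e$. By \eqref{inv}, \eqref{lyap} and \eqref{tang}, no power below $\e^n$ occurs. The coefficients of $hA_n$ are tame, and those of $hF_n$ obey \eqref{Fbd}. Since $|q|_k\preceq1$, there is a $C$ such that
\begin{equation}\label{rem}
\|r_1\|_k\preceq\e^nh^{-1},\qquad \|r_2W\|\preceq\e^nh^{-1}\delta,\qquad \|r_3[\sigma]\|\preceq\e^n|\sigma|_C .
\end{equation}

For a bilinear form $\beta$ with constant coefficients we have
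\begin{equation}\label{beta}
\cQ(V\cdot\nabla V')=V\cdot\nabla\cQ V'+\beta(\nabla V,\nabla V').
\end{equation}
The fields $U$ and $\cB_n$ have the same potential vorticity. Hence $\partial_tq=F_n+\sigma$, where
\[
\sigma=-W\cdot\nabla q-\beta(\nabla W,\nabla U)-\beta(\nabla\cB_n,\nabla W).
\]
By \eqref{highbd},
\begin{equation}\label{sig}
|\sigma|_k\preceq h^{-5/2}\delta,\qquad \|W\cdot\nabla W\|\preceq h^{-5/2}\delta^2 .
\end{equation}
As $X$ is quadratic, $W$ satisfies exactly
\[
\partial_tW=A_nW+r_1-\PP(W\cdot\nabla W)-d\cB_n[\sigma].
\]
The action $I(t)=\langle\cE_n(q)W,W\rangle$ therefore obeys
\begin{align*}
\dot I={}&-2\|\cR_nW\|^2+\big\langle(r_2+d\cE_n[\sigma])W,W\big\rangle\\
&+2\Re\big\langle r_1-\PP(W\cdot\nabla W),\cE_nW\big\rangle-2\Re\big\langle r_3[\sigma],W\big\rangle .
\end{align*}
Discard the first term, and use \eqref{highbd}, \eqref{rem}, \eqref{sig} and $\e^n\le\delta^2$. This gives $\dot I\preceq h^{-5/2}\delta^3$. By \eqref{init} we have $I(0)\preceq\delta_0^2$, so for $t\le t_1$
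\[
I(t)\preceq\delta_0^2+\nu^{-9/4}\delta^3=(1+\e^{1/4})\,\delta_0^2 .
\]
Finally, $W$ is real and orthogonal to the kernel of $L$, so $W=\Pi W+\overline{\Pi W}$ and $\|W\|^2=2\|\Pi W\|^2$. The coefficients of $\cE_n$ are tame, and thus
\[
\|W\|^2\le2K\langle H^{-1}\Pi W,W\rangle=2K\big(I-\langle(\cE_n-\cE^{(0)})W,W\rangle\big)\preceq\delta_0^2+\e\delta^2\le2\delta_0^2 .
\]
\epf

\subsection{Proof of the bound on the potential vorticity}

\begin{lemma}\label{pv}
If $\e_0$ is small enough, then $|q(t)|_0-|q_0|_0\preceq\e$ on $[0,t_*]$.
\end{lemma}
\pf Again we may suppose that $t\le t_1$. Ertel's potential vorticity is
\[
(\bom+\e^{-1}\bk)\cdot(\nabla\rho-N\e^{-1}\bk)=-N\e^{-2}-\e^{-1}\Theta,\qquad \Theta=q-\e\,\bom\cdot\nabla\rho .
\]
In its evolution equation the stretching terms cancel and the baroclinic term vanishes. Since $Pr=1$, what remains is
\begin{equation}\label{ertel}
(\partial_t+\bu\cdot\nabla-\nu\Delta)\Theta=2\e\nu\,\partial_j\bom\cdot\nabla\partial_j\rho .
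\end{equation}
By Lemma \ref{high}, $|\Theta-q|_0\preceq\e$ and $|\Theta|_1\preceq1$.

We apply Lemma \ref{weight} to the entries of $\nabla U^{(k)}$ for $k\le n$, and note that $|\nabla^2W|_0\preceq h^{-7/2}\delta\le1$. For any weight $g$ this gives
\[
\|g\nabla^2U\|\preceq\|g\nabla q\|+\|\nabla g\|+\|g\|.
\]
Pointwise, $|\nabla q|\le|\nabla\Theta|+c\e\ell^2|\nabla^2U|$. For small $\e$ the second term can be absorbed, so
\begin{equation}\label{wU}
\|g\nabla^2U\|\preceq\|g\nabla\Theta\|+\|\nabla g\|+\|g\| .
\end{equation}

Fix $\theta\in(0,1)$, and take $g=e^{\gamma\Theta/2}$ with $\gamma=\pm\e^{\theta-1}$. Then $\nabla g=\frac12\gamma g\nabla\Theta$, and \eqref{ertel} and \eqref{wU} give
\[
\frac{d}{dt}\|g\|^2+\nu\gamma^2\|g\nabla\Theta\|^2\le c|\gamma|\e\nu\|g\nabla^2U\|^2
\preceq\e^\theta\nu\big(\gamma^2\|g\nabla\Theta\|^2+\|g\|^2\big).
\]
For $\e$ below some $\e_1(\theta)$ it follows that $\frac{d}{dt}\|g\|^2\le\nu\|g\|^2$. Hence, for $t\le t_1$,
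\[
\int e^{\gamma\Theta(t)}\,dx\le\exp\big(|\gamma|\,|\Theta(0)|_0+\ell^2\big).
\]
Consider the ball of radius $\e h$ about a point where $|\Theta(t)|$ is largest. For one of the two signs of $\gamma$, we have $\gamma\Theta\ge|\gamma|(|\Theta|_0-c\e|\Theta|_1)$ on this ball, whose volume is at least $e^{-c\ell}$. Taking logarithms,
\[
|\Theta(t)|_0\le|\Theta(0)|_0+c\e|\Theta(t)|_1+c\ell^2\e^{1-\theta}.
\]
Thus $|q(t)|_0-|q_0|_0\le c_\theta\ell^2\e^{1-\theta}$. For $\e\ge\e_1(\theta)$ this holds with a larger $c_\theta$, by \eqref{boot}. Since $\theta$ is arbitrary, the lemma follows. \epf

\subsection{Proof of the bounds on the $\Omega_m$}\label{close}

By \eqref{Fbd} and \eqref{highbd},
\[
|\nabla U-\nabla Sq|_0\le\sum_{k=1}^n\e^k|\nabla U^{(k)}|_0+|\nabla W|_0\preceq\e+h^{-5/2}\delta\le2\e^{3/4}.
\]
Using also Lemmas \ref{high}--\ref{pv}, we can choose $\e_0$, independently of $t_*$, so that
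\[
|\nabla U-\nabla Sq|_0\le1,\qquad |q|_0\le2M_0,\qquad \e|q|_1\le1,\qquad \|W\|\le\tfrac12\delta .
\]
The entries of $\nabla Sq$ are multiples of functions $Rq$. Inequality \eqref{log} and the Calder\'on--Zygmund bound $\|R\|_{L^p\to L^p}\le cp$ for $2\le p<\infty$ now give
\begin{equation}\label{final}
\|\nabla U\|_{L^\infty}\le cM_0\ell,\qquad \|\nabla U\|_{L^{2m}}\le c\,mM_0,\qquad c=c(K).
\end{equation}
Decrease $\e_0$ so that $cM_0\ell\le\frac12\ell^2$. Both inequalities in \eqref{boot} are then improved by a factor of two. By continuity and the continuation criterion, the solution is global and \eqref{boot} holds for all time. Now \eqref{Ombd} follows from \eqref{final} and the triangle inequality, while \eqref{Wq} is the content of Lemmas \ref{waves} and \ref{pv}. This proves Theorem \ref{main}. \epf

\subsection{Data that are not balanced}

\noindent\textbf{Proof of Proposition \ref{nec}:} If $q$ depends on $x_2$ alone, then $F^{(0)}=\nu\Delta q$ does too, and induction in \eqref{rec} gives $U^{(k)}=0$ for $k\ge1$. For our data, therefore, $\cB_n(q_0)=Sq_0=(\sin2\pi x_2,0,0,0)$, which proves the first claim.

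The solution is $u_1=e^{-4\pi^2\nu t}\sin2\pi x_2$, $u_2=0$ and $u_3+i\rho=a\,e^{it/Fr}\vartheta$, where
\[
\partial_t\vartheta+u_1\partial_1\vartheta=\nu\Delta\vartheta,\qquad\vartheta(0)=e^{2\pi ix_1}.
\]
Put $\tau=\int_0^te^{-4\pi^2\nu s}ds$. The function $\vartheta_*=\exp\{2\pi i(x_1-\tau\sin2\pi x_2)\}$ solves the same problem without diffusion, so
\[
\|\vartheta-\vartheta_*\|\le\nu\int_0^t\|\Delta\vartheta_*\|\,ds\le c\nu(1+t)^3 .
\]
This is at most $\frac14$ at $t=c_0\nu^{-1/3}$, if $c_0$ and $\nu$ are small. At that time
\[
\|\partial_2\vartheta\|\ge\big|\langle\vartheta,\partial_2(\vartheta_*\cos2\pi x_2)\rangle\big|\ge4\pi^2\tau\big(\tfrac12-\tfrac14\big)-2\pi\ge c\,Re^{1/3}.
\]
Since $\vartheta$ is $e^{2\pi ix_1}$ times a function of $(x_2,t)$, we have $\|\nabla\rho\|=a\|\nabla\vartheta\|/\sqrt2$. \epf

\noindent\textbf{Proof of Proposition \ref{cond}:} Let $y=\|\nabla U\|^2$, so that $y\le\Omega_1^2\le2(y+Ro^{-2})$. The Coriolis and buoyancy terms are skew, and $y^2\le\|U_0\|^2\|\Delta U\|^2$. Hence
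\[
\tfrac12\dot y\le-\frac{y^2}{Re\,E_{0,Pr}}+\|\nabla U\|_{L^3}^3 .
\]
As $Ro^{-1}\le\Omega_m$, we have $\|\nabla U\|_{L^{2m}}\le c_m\Omega_m$. H\"older's inequality and the hypothesis then give
\[
\|\nabla U\|_{L^3}^3\le c\,\Omega_1^{\frac{2m-3}{m-1}}\Omega_m^{\frac m{m-1}}\le c\,Re^{3\lambda/4}\Omega_1^{2+\lambda}.
\]
If $\lambda<2$, then $y$ decreases whenever both $y\ge Ro^{-2}$ and $y^{1-\lambda/2}>cRe^{1+3\lambda/4}E_{0,Pr}$. This yields the stated bound. If $\lambda=2$, then $\frac{d}{dt}\ln(y+Ro^{-2})\le cRe^{3/2}(y+Ro^{-2})$, and the right side is integrable on bounded intervals by the energy identity. In both cases the $H^1$-norm stays finite, so the solution continues smoothly. \epf

\appendix

\section{The proofs of Lemmas \ref{mat} and \ref{slow}}\label{appA}

\noindent\textbf{Lemma \ref{mat}:} The map $\sD$ obeys the Leibniz rule for products of functions, for products of operators, and for an operator applied to a function. Its two definitions in \eqref{matd} agree on multiplication operators. It therefore suffices to treat the generators.

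Write $V_{k,j}$ for multiplication by $\partial_jV_k\in\cF$. Then
\begin{equation}\label{Dd}
\sD1=0,\qquad\sD q=\phi,\qquad \sD\partial_j=-V_{k,j}\partial_k ,
\end{equation}
and the last identity deals with $h\partial_j$.

Let $R_{ij}=\partial_i\partial_j\Delta_c^{-1}$, where $\Delta_c=\sum_lc_l\partial_l^2$ is $\Delta$ or $\Delta_N$, and let $\psi=\Delta_c^{-1}\partial_jf$. Since $\mathrm{div}\,V=0$,
\[
\Delta_c(V\cdot\nabla\psi)=\partial_j(V\cdot\nabla f)-\partial_k(V_{k,j}f)+\sum_lc_l\big\{\partial_k(V_{k,l}\partial_l\psi)+\partial_l(V_{k,l}\partial_k\psi)\big\}.
\]
Apply $\partial_i\Delta_c^{-1}$, and use $\partial_i(V\cdot\nabla\psi)=V\cdot\nabla R_{ij}f+V_{k,i}R_{kj}f$. The result is
\[
\sD R_{ij}=-V_{k,i}R_{kj}-R_{ik}V_{k,j}+\sum_lc_l\big(R_{ik}V_{k,l}R_{lj}+R_{il}V_{k,l}R_{kj}\big),
\]
which involves only the generators. \epf

\noindent\textbf{Lemma \ref{slow}:} The field $U^{(0)}=Sq$ is admissible. Suppose that $U^{(0)},\dots,U^{(k)}$ are admissible, vanish at $q=0$, and satisfy $\cQ U^{(j)}=\delta_{j0}q$. By \eqref{beta}, for $i\le k$,
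\[
\phi^{(i)}:=F^{(i)}+U^{(i)}\cdot\nabla q=\delta_{i0}h^2\Delta q-\sum_{j+l=i}\beta(\nabla U^{(j)},\nabla U^{(l)})\in\cF ,
\]
and $\phi^{(i)}$ is real and has zero mean. Let $\sD^{(i)}$ be the material derivative defined by $U^{(i)}$ and $\phi^{(i)}$. The field to which $L^{-1}$ is applied in \eqref{rec} equals
\begin{equation}\label{field}
h^2\Delta U^{(k)}-\sum_{i+j=k}\PP\,\sD^{(i)}U^{(j)} .
\end{equation}
It is real and solenoidal, has zero mean, and vanishes at $q=0$. Its potential vorticity is $F^{(k)}-F^{(k)}=0$. So $U^{(k+1)}$ is well defined and $\cQ U^{(k+1)}=0$. By \eqref{Dd} and Lemma \ref{mat},
\[
\partial_l\sD^{(i)}U^{(j)}=\sD^{(i)}\big(\partial_lU^{(j)}\big)+\partial_lU^{(i)}\cdot\nabla U^{(j)}
\]
has entries in $\cF$. The entries of $\PP$ and $L^{-1}$ are polynomials in the operators $R$. Hence \eqref{field} is admissible, and so is $U^{(k+1)}$.

Finally, the coefficient of $\e^k$ in $X(\cB)$ is $Y^{(k)}-LU^{(k+1)}$, so \eqref{inv} restates \eqref{rec}. \epf

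\section{The proof of Lemma \ref{action}}\label{appB}

In this appendix a dot denotes $d(\cdot)[F]$, and $O(\e^k)$ denotes a formal series with no lower power of $\e$. We write $G_{ab}=\partial_b\cB_a$ and $\sD=\sum\e^k\sD^{(k)}$, so that $\sD\cT=\dot\cT+[\cB\cdot\nabla,\cT]$. On solenoidal fields,
\begin{equation}\label{Astar}
A^*=\e^{-1}L+\PP\,\cB\cdot\nabla+\cN,\qquad \cN=-\PP G^{\top}+h^2\Delta .
\end{equation}

\medskip\noindent\textit{a) Two classes of operators.}
Let $\cO$ consist of the tame operators that remain tame after any finite sequence of material derivatives. It is an algebra, it is stable under material derivatives, and it contains the algebra of Lemma \ref{mat}. In particular it contains $\PP$, $H$ and $h^2\Delta$.

Let $\Gamma$ be a fixed positively oriented contour around $[K^{-1},K]$ in the open right half-plane, and put $\cG_z=(z-H)^{-1}$. For any material derivative $\sD'$ we have $\sD'\cG_z=\cG_z(\sD'H)\cG_z$. Thus the iterated material derivatives of $\cG_z$ are tame, uniformly for $z\in\Gamma$. It follows that $\Pi=(2\pi i)^{-1}\oint_\Gamma\cG_z\,dz$ lies in $\cO$, and that $\cO$ is preserved by
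\begin{equation}\label{syl}
\mathcal I(\cT)=\frac1{2\pi}\oint_\Gamma\cG_z\cT\cG_z\,dz .
\end{equation}
Since $[H,\cG_z\cT\cG_z]=\cG_z\cT-\cT\cG_z$, we have
\begin{equation}\label{syl2}
[H,\mathcal I(\cT)]=i(\Pi\cT-\cT\Pi).
\end{equation}

Let $\cO_1$ consist of those $\cT\in\cO$ for which
\begin{equation}\label{O1}
\partial_j\circ\cT=\cT_{jk}\circ\partial_k\qquad\text{with all }\cT_{jk}\in\cO .
\end{equation}
This is an algebra. It contains every Fourier multiplier in $\cO$, and it is preserved by $\mathcal I$. It is also stable under any material derivative $\sD'$, with velocity $V$: applying $\sD'$ to \eqref{O1} and using \eqref{Dd} shows that we may take
\[
(\sD'\cT)_{jk}=\sD'(\cT_{jk})+V_{l,j}\cT_{lk}-\cT_{jl}V_{k,l}.
\]
The coefficients of $\cN$ lie in $\cO_1$. Indeed $G^\top\xi=\xi_a\nabla\cB_a$, and
\[
\partial_j(\xi_a\nabla\cB_a)=(\partial_j\xi_a)\nabla\cB_a-(\partial_j\cB_a)\nabla\xi_a+\nabla(\xi_a\partial_j\cB_a).
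\]
The projection $\PP$ removes the last term, which is the only one containing second derivatives of $\cB$.

\medskip\noindent\textit{b) The projection onto adjoint waves.}
We construct a series $T=\Pi+\sum_{k\ge1}\e^kT^{(k)}$ with
\begin{equation}\label{form}
T^{(k)}=(\PP-\Pi)T^{(k)}\Pi\in\cO_1
\end{equation}
such that
\begin{equation}\label{Teq}
\dot T+A^*T=TB,\qquad B:=\Pi A^*T .
\end{equation}
Any series of the form \eqref{form} satisfies $\Pi T=\Pi$, $T^2=T\Pi=T$, $\dot TT=\dot T$ and $TLT=TL$. By \eqref{Astar}, equation \eqref{Teq} is therefore equivalent to
\[
[H,T]=-i\e\Psi,\qquad \Psi:=\PP(\sD T)T+(1-T)\cN T .
\]
The same identities, with $\Pi\dot T=0$, show that $\Psi=(\PP-\Pi)\Psi\Pi$ for any such series. The coefficient $\Psi^{(k)}$ involves only $\Pi,T^{(1)},\dots,T^{(k)}$, and lies in $\cO_1$ by part (a). We define $T^{(k+1)}=\mathcal I(\Psi^{(k)})$. This has the form \eqref{form}, and \eqref{syl2} gives $[H,T^{(k+1)}]=-i\Psi^{(k)}$, as required.

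\medskip\noindent\textit{c) The symplectic form.}
Let $Z=J+\e(G-G^\top)$, which is a real skew matrix, and let $\Sigma=i\PP Z\PP$. Then $\Sigma=\Sigma^*=H+O(\e)$ has tame coefficients. We claim that
\begin{equation}\label{Sig}
\dot\Sigma=A\Sigma+\Sigma A^*+2\nu\,\partial_j^*\Sigma\partial_j .
\end{equation}
Here and in part (d), products with $\partial_j$ or $\partial_j^*=-\partial_j$ in operator identities are compositions.

By \eqref{inv}, $\dot\cB=X(\cB)=-\e^{-1}\PP(Z\cB)+\nu\Delta\cB$. Take the antisymmetric part of the gradient, and use $\partial_bZ_{ac}-\partial_aZ_{bc}=\partial_cZ_{ab}$. This gives
\[
\dot Z=-\cB\cdot\nabla Z-ZG-G^\top Z+\nu\Delta Z .
\]
For solenoidal $\xi$ the field $\cB\cdot\nabla\xi-G\xi$ is solenoidal, so \eqref{Astar} can be written as
\[
A^*\xi=\e^{-1}\PP Z\xi+\cB\cdot\nabla\xi-G\xi+\nu\Delta\xi .
\]
Insert these two formulae into $\langle\dot Z\xi,\zeta\rangle-\langle ZA^*\xi,\zeta\rangle-\langle Z\xi,A^*\zeta\rangle$, with $\xi$ and $\zeta$ solenoidal. The two terms containing $\e^{-1}\PP Z$ cancel because $Z$ is skew. The three transport terms form the integral of a divergence. The four stretching terms cancel in pairs. After integration by parts, what remains is
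\[
\nu\big\{\langle(\Delta Z)\xi,\zeta\rangle-\langle Z\Delta\xi,\zeta\rangle-\langle Z\xi,\Delta\zeta\rangle\big\}=2\nu\langle Z\partial_j\xi,\partial_j\zeta\rangle .
\]
This proves \eqref{Sig}.

\medskip\noindent\textit{d) The action and the sign of its production.}
Put $\cC=T^*\Sigma T=H\Pi+O(\e)$. On the range of $\Pi$ it has a formal inverse $\cC^{-1}$, given by a Neumann series with tame coefficients. Define
\[
\cE=T\cC^{-1}T^* .
\]
This is self-adjoint, has tame coefficients, and begins with $H^{-1}\Pi$. From \eqref{Teq} and \eqref{Sig},
\[
\dot\cC=B^*\cC+\cC B+2\nu\,T^*\partial_j^*\Sigma\partial_jT .
\]
Using \eqref{Teq} once more,
\begin{align*}
\dot\cE+A^*\cE+\cE A&=T\big(B\cC^{-1}+\cC^{-1}B^*-\cC^{-1}\dot\cC\,\cC^{-1}\big)T^*\\
&=-2\nu\,T\cC^{-1}\big(T^*\partial_j^*\Sigma\partial_jT\big)\cC^{-1}T^* .
\end{align*}

The operator $\Sigma$ is indefinite, and it is here that the class $\cO_1$ is needed. By \eqref{form} we have $\partial_jT=T_{jk}\partial_k$, where $T_{jk}=\delta_{jk}\Pi+O(\e)$ has tame coefficients. Since $T=T\Pi$, we may assume that $T_{jk}=T_{jk}\Pi$. Then
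\[
T^*\partial_j^*\Sigma\partial_jT=\partial_k^*\cK_{kl}\partial_l,\qquad \cK_{kl}=T_{jk}^*\Sigma T_{jl}=\delta_{kl}H\Pi+O(\e).
\]
On three copies of the range of $\Pi$, where $K^{-1}\le H\le K$, we can write $\cK=H^{1/2}(1+\cK')H^{1/2}$. Here $\cK'=O(\e)$ is self-adjoint and has tame coefficients. The binomial series defines a self-adjoint formal square root of $1+\cK'$, again with tame coefficients. Thus \eqref{lyap} holds with
\[
\cR=(1+\cK')^{1/2}H^{1/2}(h\nabla)\,\cC^{-1}T^* .
\]

\medskip\noindent\textit{e) Perturbations along the balanced states.}
Differentiating the last identity of \eqref{inv} in a fixed direction $\sigma$ gives
\[
d^2\cB[F,\sigma]+d\cB\big[dF[\sigma]\big]=A\,d\cB[\sigma].
\]
Let $\Phi[\sigma]=T^*d\cB[\sigma]$, so that $\Phi=\Pi\Phi$. The adjoint of \eqref{Teq} then yields
\[
\dot\Phi[\sigma]+\Phi\big[dF[\sigma]\big]=B^*\Phi[\sigma],\qquad B^*=-\e^{-1}L\Pi+O(1).
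\]
Suppose that the coefficients of $\Phi$ below order $k$ vanish for all $q$ and $\sigma$. The terms of order $\e^{k-1}$ give $L\Phi^{(k)}=0$. Since $L$ is invertible on the range of $\Pi$, we find $\Phi^{(k)}=0$. By induction $\Phi=0$, which proves \eqref{tang}. \epf

\section{The proof of Lemma \ref{weight}}\label{appC}

Fix $\eta\in(0,1]$, and let $\Lambda$ be the least power of two that exceeds $\e^{-\eta}h^{-1}$. Let $\chi$ be smooth, equal to one on the unit ball, and supported in the ball of radius two. Let $\mathsf m$ be $R$ or $h\partial_j$. We split it as $\mathsf m=\mathsf m_<+\mathsf m_>$, where $\mathsf m_<=\mathsf m\,\chi(-i\nabla/\Lambda)$.

\medskip\noindent\textit{a) Low frequencies.}
On periodic functions, $\mathsf m_<$ is convolution over $\mathbb R^3$ with a Schwartz kernel $\kappa$. Put $[\kappa]=\int(|\kappa|+|y||\nabla\kappa|)\,dy$, a quantity unchanged by $L^1$-normalized dilations. For $h\partial_j$ we have $[\kappa]\le ch\Lambda\le c\e^{-\eta}$. For $R$ the kernel is a sum of $\log_2\Lambda$ dilates of one Schwartz function, so $[\kappa]\le c\ell$.

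An integration by parts gives
\[
g\,(\kappa*\nabla f)-\kappa*(g\nabla f)=\int\Big\{\nabla\kappa(y)\big(g(x)-g(x-y)\big)+\kappa(y)\nabla g(x-y)\Big\}f(x-y)\,dy .
\]
Since $\|g-g(\cdot-y)\|\le|y|\,\|\nabla g\|$, it follows that
\begin{equation}\label{low}
\|g\nabla\mathsf m_<f\|\le[\kappa]\big(\|g\nabla f\|+|f|_0\|\nabla g\|\big).
\end{equation}

\noindent\textit{b) High frequencies.}
The Littlewood--Paley block of $f$ at frequency $2^j$ is bounded in $L^\infty$ by $c_k(2^jh)^{-k}|f|_k$. Summing over $2^j\ge\Lambda$ gives
\begin{equation}\label{hi}
|R_>f|_0\le c\,\e^{\eta}|f|_1,\qquad |\nabla\mathsf m_>f|_0\le c_kh^{-1}\e^{\eta(k-2)}|f|_k\quad(k\ge3).
\end{equation}
With $\eta=1$, the first of these and the bound $[\kappa]\le c\ell$ prove \eqref{log}.

\medskip\noindent\textit{c) Induction on the construction of $a$.}
The lemma holds for $a=1$ and $a=q$. By \eqref{Fbd}, $|a|_k\preceq1$ for every $a\in\cF$, so the inequality passes to linear combinations and to products. Choose $k\ge3$ with $\eta(k-2)\ge K/2$, so that $h^{-1}\e^{\eta(k-2)}\le1$. Then \eqref{low} and \eqref{hi} give
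\[
\|g\nabla\mathsf ma\|\le c_\eta\e^{-2\eta}\big(\|g\nabla a\|+\|\nabla g\|+\|g\|\big).
\]
Since $\eta$ is arbitrary, the inequality also passes from $a$ to $\mathsf ma$. \epf

\end{document}
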